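# Timed Basic Parallel Processes with Succinct Targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timed basic parallel processes (TBPP) are timed automata that can fork and terminate. Clemente, Hofman and Totzke determined the complexity of their coverability and reachability problems for targets with unary multiplicities. They left binary multiplicities open, and conjectured that reaching a single process is in PTIME when there is one clock.

We prove the conjecture and settle the binary case for every number of clocks. With one clock both problems are PSPACE-complete, and with three or more both are NEXPTIME-complete. With two clocks, coverability is PSPACE-complete and reachability is NEXPTIME-complete. For a fixed number of clocks and unary clock constants, coverability is NP-complete and reachability is PSPACE-complete.

## 1 Introduction

We consider networks of timed automata [1] in which a process may create further processes or disappear. Processes have private clocks and never communicate. They are nevertheless coupled by time, because a target configuration requires all its members to be present at the same instant.

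Clemente, Hofman and Totzke [5] introduced this model as *timed basic parallel processes*. They showed that coverability is PSPACE-complete and reachability is EXPTIME-complete, and that both are NP-complete with one clock. Their upper bounds assume that the target is written in unary.

A small system can create exponentially many processes, so it is natural to write multiplicities in binary. Expanding such a target and applying [5] gives EXPSPACE for coverability, 2-EXPTIME for reachability, and NEXPTIME with one clock. The lower bounds from [5] are PSPACE, and EXPTIME for reachability with at least two clocks. That paper poses the binary case as an open problem. It also leaves a gap between PTIME and NP for one-clock *simple* reachability, where the target is a single process.

**Our contributions.** We close all these gaps.

**Theorem 1.** *Let target multiplicities be given in binary.*

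1. *With one clock, coverability and reachability are PSPACE-complete, and simple reachability is PTIME-complete.*
2. *With two clocks, coverability is PSPACE-complete and reachability is NEXPTIME-complete.*
3. *With any fixed number $k\ge3$ of clocks, both problems are NEXPTIME-complete. The same holds if the number of clocks is part of the input, even with constants in $\{0,1\}$.*
4. *With any fixed number $k\ge1$ of clocks and unary clock constants, coverability is NP-complete and reachability is PSPACE-complete.*

The boundary between PSPACE and NEXPTIME depends on how long the branches of a run may need to synchronise. This time is governed by the least common multiple of the periods of a region graph. With three clocks, exponentially many branches can count modulo different primes. With two clocks, we show that the periods form polynomially many divisibility chains, so their least common multiple is only exponential. This argument fails for reachability, where side processes that must disappear act as additional tests.

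**Related research.** We take from [5] the separation of a derivation into branches that lead to the target and side processes that vanish. Measuring durations with an extra clock that ticks once per time unit is a known technique [4]; see also [11]. It leads us to grammars that are essentially commutative E0L systems (cf. [13]). Two-clock automata correspond to bounded one-counter automata [12], whose reachability problem is PSPACE-complete [10]. This correspondence motivates our shift argument.

Our lower bounds use the Chinese remainder encoding of Stockmeyer and Meyer [17] and the idea of storing a tape in one clock, due to Courcoubetis and Yannakakis [6]. They also evaluate quantifiers by until operators on a long word, in the spirit of Markey and Schnoebelen [14]. Hardness for NEXPTIME or its complement is known for other questions about durations, namely parametric model checking [16] and execution-time opacity [7].

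**Outline.** Section 2 fixes definitions. Section 3 discretises time and gives two generic algorithms. Sections 4, 5 and 6 treat one clock, several clocks, and unary constants. Section 7 tabulates the results. Two routine proofs are in Appendix A.

## 2 Preliminaries

**Notations.** Multisets are written additively, $\emptyset$ is the empty multiset, and $|\beta|$ is the size of $\beta$.

**Timed basic parallel processes.** A TBPP has a set $\mathcal C$ of $k$ clocks, a finite set $\mathcal X$ of nonterminals, and finitely many rules
$$X\xrightarrow{\varphi;R}\alpha .$$
Here $\alpha$ is a multiset of at most two nonterminals. The guard $\varphi$ is a conjunction of comparisons of a clock with a constant in $\mathbb N$. The update $R$ is a sequence of assignments $x:=c$ with $c\in\mathbb N$, or $x:=y$ with $y\in\mathcal C$. A *reset* is an assignment $x:=0$. Let $K$ consist of $0$, $1$ and the constants of the TBPP, and let $M=\max K$.

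A configuration is a finite multiset of processes $(X,\mu)$, where $\mu\in\mathbb R_{\ge0}^{\mathcal C}$. A delay advances all clocks of all processes by the same amount. A rule takes no time. It replaces a process $(X,\mu)$ with $\mu\models\varphi$ by the processes $(Y,\mu[R])$, for $Y$ in $\alpha$.

**Decision problems.** The input is a TBPP, an initial nonterminal $S$, and a target $\beta\in\mathbb N^{\mathcal X}$. *Reachability* asks whether $(S,\vec0)$ can reach the configuration consisting of $\beta$ with all clocks zero. *Coverability* asks whether it can reach a configuration containing that one. Unless stated otherwise, constants and multiplicities are in binary.

We write $N=|\beta|$ and assume $N\ge1$. For an empty target, one can initially spawn an extra process that only resets its clocks, and make it the target.

**Derivations.** A derivation is a finite tree of triples $(X,\mu,r)$, where $r\ge0$ is the remaining time. Each node is of one of three kinds:

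- it is a leaf $(X,\vec0,0)$, which outputs $X$;
- it has one child $(X,\mu+d,r-d)$, with $0\le d\le r$;
- it applies a rule $X\xrightarrow{\varphi;R}\alpha$ with $\mu\models\varphi$, and has children $(Y,\mu[R],r)$ for $Y$ in $\alpha$.

We write $(X,\mu,r)\Rightarrow\beta$ if a derivation with this root outputs the multiset $\beta$. Processes interact only through time, so reachability holds iff $(S,\vec0,r)\Rightarrow\beta$ for some $r$.

**Lemma 2.** *For fixed $k$ we may assume, at polynomial cost, that all assignments are resets. We may also assume that target nonterminals differ from $S$, have no rules, and are produced only by rules that reset all clocks.*

A TBPP is *lossy* if it has an unguarded rule $X\to\emptyset$ for every $X$. Adding these rules reduces coverability to reachability. For fixed $k$ we always apply Lemma 2 first, and then add these rules if the problem is coverability.

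## 3 Durations of Derivations

**Tick grammars.** A tick grammar has a finite set $Q$ of symbols, some of them initial. Its derivations are finite trees of pairs $(q,n)$, where $n\in\mathbb N$ is the *level*. Every node applies a rule of one of three kinds:

- an *instant* rule $q\to\gamma$, with $|\gamma|\le2$, gives children $(p,n)$ for $p$ in $\gamma$;
- a *tick* rule $q\xrightarrow{\checkmark}q'$ requires $n\ge1$ and gives the child $(q',n-1)$;
- an *output* rule $q\triangleright T$ requires $n=0$ and outputs $T$.

We write $(q,n)\Rightarrow\beta$ as before.

Given a TBPP, add a clock $z$ with values in $[0,1]$, and consider the usual regions over $\mathcal C\cup\{z\}$, with bound $M$ for every clock. Region equivalence respects guards and our assignments, and a delay from one valuation can be matched from any equivalent valuation [1, 2].

The symbols of our grammar are the pairs $(X,\rho)$ of a nonterminal and a region. The initial ones are the $(S,\rho)$ in which all clocks of $\mathcal C$ are zero. The rules are:

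- $(X,\rho)\to(X,\rho')$, if a delay leads from $\rho$ to $\rho'$;
- $(X,\rho)\to\sum_{Y\in\alpha}(Y,\rho[R])$, for each rule $X\xrightarrow{\varphi;R}\alpha$ with $\rho\models\varphi$;
- $(X,\rho)\xrightarrow{\checkmark}(X,\rho[z:=0])$, if $z=1$ in $\rho$;
- $(X,\rho)\triangleright X$, if $z=1$ and all other clocks are zero in $\rho$.

The number $m=|Q|$ is at most exponential. It is polynomial if $k$ is fixed and constants are unary. Symbols have polynomial-size descriptions, and rules can be recognised in polynomial time.

**Lemma 3.** *Let $(\mu,z)\in\rho$ and $n\in\mathbb N$. For every multiset $\beta$, we have $(X,\mu,n+1-z)\Rightarrow\beta$ iff $((X,\rho),n)\Rightarrow\beta$.*

Thus an instance is positive iff $(q,n)\Rightarrow\beta$ for some initial $q$ and some $n$.

**Vanishing.** Let $v(q)$ be the least $n$ with $(q,n)\Rightarrow\emptyset$, or $\infty$ if there is none. A derivation of $\emptyset$ remains valid when all levels are raised equally. Hence $(q,n)\Rightarrow\emptyset$ iff $n\ge v(q)$.

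In a smallest such derivation no symbol repeats on a branch, since the lower subtree could be raised to replace the upper one. So $v(q)\le m$ whenever it is finite. The usual marking algorithm on $Q\times\{0,\dots,m\}$ computes $v$ in time polynomial in $m$.

**Skeletons.** Write $(q,n)\leadsto(q',n')$ if $(q',n')$ is reached from $(q,n)$ by a sequence of steps of three kinds: ticks, instant rules with one child, and instant rules with two children of which one is followed and the other derives $\emptyset$.

A node is *productive* if its subtree outputs something. The productive nodes of a derivation form its *skeleton*. It has $N$ leaves and $N-1$ *splits*, that is, nodes with two productive children. The rest of it consists of $2N-1$ paths of the form $\leadsto$. Conversely, every such skeleton extends to a derivation.

Let $\Gamma$ be the following graph on $Q$. Each tick rule gives an edge of weight 1. Each rule $q\to q'$, and each rule $q\to q'+p$ with $v(p)<\infty$, gives an edge of weight 0 from $q$ to $q'$. For $n'\ge m$,
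$$(q,n)\leadsto(q',n')\iff\Gamma\text{ has a walk of weight }n-n'\text{ from }q\text{ to }q'. \tag{1}$$

A walk of weight $t$ can be followed, from any valuation in its first region, by concrete delays and rule applications. If $z,z'$ are the first and last values of the extra clock, the duration is $t+z'-z$. Iterating a closed walk of positive weight therefore takes arbitrarily long. This gives:

> **(O)** On a closed walk of positive weight, each clock of $\mathcal C$ is either assigned or exceeds $M$ at every vertex.

A strongly connected component of $\Gamma$ is *cyclic* if it contains an edge of weight 1. Its *period* is the gcd of the weights of the closed walks at any one of its vertices, and is at most $m$. Let $\pi$ be the least common multiple of all periods. Then $\pi\le m^m$.

**Lemma 4.** *If $(q,n)\Rightarrow\beta$ for some $n$, then this holds for some $n\le m+N\theta$, where $\theta=3m^3\pi$.*

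*Proof.* In a cyclic component of period $g$, every multiple of $g$ that is at least $2m^2$ is the weight of a closed walk at any given vertex. To see this, take a closed walk of weight at most $m^2$ through all vertices of the component, and insert simple cycles. Their weights are at most $m$ and have gcd $g$. By the classical Frobenius bound [3], their nonnegative integer combinations include all multiples of $g$ from $m^2$ on.

Next, a walk of weight $j\ge\theta$ can be replaced by one of weight $j-\pi$ with the same ends. When the accumulated weight first equals $i$, for $0\le i\le j$, record the current vertex and $i\bmod\pi$. Some record occurs more than $3m^2$ times. So the walk contains a closed walk of weight $c\pi$ with $c\ge3m^2$. By the first paragraph, we can replace it by one of weight $(c-1)\pi$.

Now take $n$ minimal and suppose $n>m+N\theta$. The levels of the splits cut $[m,n]$ into at most $N$ intervals, so one of them, $[a,b]$, has $b-a\ge\theta$. Every skeleton path that ticks within this interval crosses all of it. Shorten each crossing by $\pi$, and lower by $\pi$ the part of the skeleton above the crossings. All affected levels remain at least $m$, so by (1) the result is again a skeleton. This contradicts minimality. ∎

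**Theorem 5.**

*(a) Reachability is decidable in nondeterministic time polynomial in the input size, $m$ and $N$. In particular, coverability and reachability are in NEXPTIME.*

*(b) Reachability is in PSPACE on any class of instances where $\log\pi$ is polynomially bounded and the condition $v(q)\le n$ is decidable in polynomial space.*

*Proof.* (a) Guess the root, the splits and the leaves of a skeleton. By Lemma 4, their levels need $O(m\log m+\log N)$ bits. Cut each path at level $m$. Check its lower part by graph search in $Q\times\{0,\dots,m\}$, and its upper part by (1) and repeated squaring of Boolean matrices.

(b) By Lemma 4 we can guess a root whose level has polynomially many bits. To verify $(q,n)\Rightarrow\beta$, follow $\leadsto$ step by step, storing only the current node. At an output, check that $\beta$ is exactly that output. At a split, guess $\beta=\beta_1+\beta_2$ with $1\le|\beta_1|\le|\beta_2|$. Verify $\beta_1$ recursively from one child, and then continue with $\beta_2$ from the other. The recursion depth is at most $\log_2N$, and Savitch's theorem removes the nondeterminism. ∎

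## 4 One-Clock TBPP

We first prove the conjecture of [5], and then treat binary targets. Let $h=|\mathcal X|$. An interval of $\mathbb R_{\ge0}$ is *integral* if it is empty or its endpoints lie in $\mathbb N\cup\{\infty\}$. Each end may be open or closed.

A *phase* is a partial derivation without outputs in which exactly the children of resetting rules are left unexpanded. Such a child $(Y,0,r)$ is called an *exit* and is written $(Y,r)$. Adding the same $d\ge0$ to all remaining times of a phase gives another phase. We call this *raising*.

**Lemma 6.** *Let $X,Z\in\mathcal X$. Let $J$ and $U_Y$, for $Y\in\mathcal X$, be integral intervals whose finite endpoints are at most $e$. Given rationals $x,r\ge0$, one can decide in polynomial time whether there is a phase from $(X,x,r)$ in which*

*(a) every exit $(Y,r')$ has $r'\in U_Y$; or, respectively,*

*(b) one exit lies in $\{Z\}\times J$, and every other exit $(Y,r')$ has $r'\in U_Y$.*

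*For $x=0$, the set of suitable reals $r$ is in each case a union of integral intervals with finite endpoints at most $e+M$, computable in polynomial time.*

*Proof.* Apart from the exits, the sum of clock value and remaining time is a constant $s=x+r$ throughout a phase. Let $E$ consist of $0$ and the finite endpoints of the given intervals. The points of $K\cup(s-E)$ partition $[0,s]$ into polynomially many *cells*, each a point or an open interval. As the clock value $y$ ranges over a cell, all guards and all conditions $s-y\in U_Y$ and $s-y\in J$ have constant truth values.

Build a context-free grammar with nonterminals $(Y,I)$, where $I$ is a cell, and one terminal $a$. A delay rewrites $(Y,I)$ to $(Y,I')$ for a later cell $I'$. A non-resetting rule enabled in $I$ produces its children in the cell $I$. For a resetting rule enabled in $I$, each child $Y'$ must be replaced in one of two ways: by $\varepsilon$, if $s-I\subseteq U_{Y'}$, or by $a$, if $Y'=Z$ and $s-I\subseteq J$. Start from $X$ and the cell of $x$. Then (a) holds iff the grammar derives $\varepsilon$, and (b) holds iff it derives $a$. Both are decidable in polynomial time.

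For $x=0$, the grammar depends only on how $r=s$ compares with the integers in $K+E$. It suffices to test these integers and one point in each remaining interval. ∎

The next lemma is a form of the vanishing lemma in [5, Section 4]. We include a direct proof.

**Lemma 7.** *The sets $U_X=\{r:(X,0,r)\Rightarrow\emptyset\}$ are upward-closed integral intervals, computable in polynomial time. For rational $x,r$, the relation $(X,x,r)\Rightarrow\emptyset$ is decidable in polynomial time.*

*Proof.* Let $U^i_X$ consist of the $r\in U_X$ that have a derivation with at most $i$ phases on each branch. These sets are upward closed, by raising. We have $U^0_X=\emptyset$, and Lemma 6(a) computes $U^{i+1}$ from $U^i$, with finite endpoints at most $(i+1)M$.

In a smallest derivation, no two phases on a branch start with the same nonterminal, since the lower subtree could be raised to replace the upper one. Hence $U=U^h$. One more use of Lemma 6(a) gives the last claim. ∎

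**Theorem 8.** *Simple reachability for one-clock TBPP is PTIME-complete.*

*Proof.* Hardness comes from emptiness of context-free grammars [5]. For the upper bound, let $T$ be the target and take the sets $U_Y$ from Lemma 7.

Write $(X,r)\mapsto(Z,r')$ if some phase from $(X,0,r)$ has an exit $(Z,r')$, and each of its other exits $(Y,r'')$ has $r''\in U_Y$. Such a step has $r\ge r'$. It can be raised, because the sets $U_Y$ are upward closed. Put
$$W_X=\{r:(X,r)\mapsto^*(T,0)\}.$$
By Lemma 2, the instance is positive iff $W_S\ne\emptyset$.

The algorithm maintains a set $P$ of nonterminals $X$ for which $W_X$ is known to be unbounded. Initially $P=\emptyset$. Call a pair *final* if it is $(T,0)$ or its nonterminal is in $P$. By raising,
$$(X,r)\mapsto^*(Z,r')\text{ with }W_Z\text{ unbounded}\quad\Longrightarrow\quad W_X\text{ is unbounded}. \tag{2}$$

Let $W^i_X$ consist of the $r$ such that $(X,r)$ reaches a final pair in at most $i$ steps. Let $D^i_X={\downarrow}W^i_X$ be its downward closure. Then
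$$D^{i+1}_X=D^0_X\cup{\downarrow}\{r:(X,r)\mapsto(Z,r')\text{ for some }Z\text{ and some }r'\in D^i_Z\}. \tag{3}$$
The inclusion $\subseteq$ is clear. For $\supseteq$, raise the step until it ends in $W^i_Z$. By Lemma 6(b), the sets $D^i_X$ for $i\le h$ are integral intervals with finite endpoints at most $2hM$, and we compute them in polynomial time.

*Case 1: $D^h=D^{h-1}$.* By (3) the sequence has stabilised, so $W_S\subseteq D^h_S$. Conversely, if $D^h_S\neq\emptyset$, then $W_S\ne\emptyset$, either directly or by (2). We answer according to whether $D^h_S$ is nonempty.

*Case 2: $D^h_X\ne D^{h-1}_X$ for some $X$.* Then $X\notin P$, and there is some $r\in W^h_X\setminus D^{h-1}_X$. A shortest sequence from $(X,r)$ to a final pair has exactly $h$ steps. So it visits some $(Y,r_1)$ and later $(Y,r_2)$, and minimality gives $r_1>r_2$.

If the sequence ends in $P$, then $W_X$ is unbounded by (2). Otherwise $r_2\in W_Y$. Raising and repeating the loop shows that $r_2+j(r_1-r_2)\in W_Y$ for all $j\in\mathbb N$, and again $W_X$ is unbounded by (2). We add $X$ to $P$ and restart.

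There are at most $h$ restarts. ∎

**Theorem 9.** *Coverability and reachability for one-clock TBPP are PSPACE-complete.*

*Proof.* Hardness for binary targets is proved in the full version of [5]. For membership we use Theorem 5(b). By (O), every cyclic component contains a vertex where the clock is $0$ or exceeds $M$. There are at most $6h$ such vertices, since each case has three regions, according to $z$. Hence $\pi\le m^{6h}$. By Lemma 3, the condition $v(q)\le n$ can be tested at any rational point of the region of $q$, and Lemma 7 does this in polynomial time. ∎

## 5 Multi-Clock TBPP

### 5.1 Coverability with two clocks

**Theorem 10.** *Coverability for two-clock TBPP is PSPACE-complete.*

Hardness follows from Theorem 9. For the upper bound, consider a lossy TBPP with clocks $x,y$ whose assignments are resets. Here $v=0$, so by Theorem 5(b) it suffices to bound $\log\pi$ polynomially.

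Because $v=0$, walks in $\Gamma$ may follow any child of any rule. Consider a concrete run along one branch, of duration $D$. Any $z,z'\in[0,1]$ and $t\in\mathbb N$ with $D=t+z'-z$ turn it into a walk of weight $t$: insert ticks at times $1-z,\dots,t-z$.

Let $\Delta=\{c-c':c,c'\in K\}$, so that $K\subseteq\Delta$. We distinguish the following vertices of $\Gamma$.

- An *anchor* is a vertex where $x=0$ or $y=0$.
- An anchor is *generic* if $\delta=x-y$ satisfies $|\delta|<M$ and has distance more than 1 from every element of $\Delta$.
- A vertex is *special* if it is a non-generic anchor, or if both clocks exceed $M$.

The number $s$ of special vertices is $O(|\mathcal X||K|^2)$.

For a generic anchor $a$, define its *shift* $a^+$ by increasing $\delta$ by 1. That is, add 1 to $x$ if $y=0$, and subtract 1 from $y$ if $x=0$. The nonterminal and $z$ are unchanged. The shift is an anchor with the same unique zero clock, and $a\mapsto a^+$ is injective. Put $\chi(a)=1$ if $x=0$ in $a$, and $\chi(a)=0$ otherwise.

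A *segment* is a walk in which only the last edge may reset $x$ or $y$.

**Lemma 11.** *Let $a,b$ be generic anchors. If there is a segment of weight $t$ from $a$ to $b$, then there is a segment of weight $t+\chi(a)-\chi(b)$ from $a^+$ to $b^+$.*

*Proof.* Realise the segment by a run. Let $u$ be the initial value of $(x,y)$, and $w$ its value at the end, before any final reset. The run moves from $u$ to $w$ along the half-line $x-y=\delta$ in the nonnegative quadrant.

The lines $x=c$ and $y=c$, for $c\in K$, partition the quadrant into *boxes*, which are products of points and open intervals. Guards are constant on boxes. The sequence of boxes met by the half-line depends only on how $\delta$ compares with the elements of $\Delta$. Since $a$ is generic, the half-line for $\delta+1$ meets the same sequence. It starts at the shift $u^+$ of $u$.

Exactly one clock is nonzero in $b$. It has the same value in $w$, and this value has distance more than 1 from $K$. Obtain $w^+$ from $w$ by adding 1 to $x$ if this clock is $x$, and by subtracting 1 from $y$ otherwise. Then $w^+$ lies on the new half-line and in the same box as $w$. We can therefore move from $u^+$ to $w^+$ and fire the same rules in the same boxes. This run ends with the clock values of $b^+$.

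The old duration is $D=w_y-u_y$, and the new one is
$$(w_y-\chi(b))-(u_y-\chi(a))=D+\chi(a)-\chi(b).$$
Keep the same initial and final values $z,z'$, and insert the ticks before the final reset. This gives a segment of the stated weight, provided that this number is nonnegative. The only case to check is $\chi(a)=0$ and $\chi(b)=1$. There $D=w_y>1$, so $t=D+z-z'>0$. ∎

**Lemma 12.** $\pi\le m^{2s}$.

*Proof.* At most $s$ cyclic components contain a special vertex. They contribute a factor of at most $m^s$.

Let $C$ be any other cyclic component. By (O) it contains an anchor, and all its anchors are generic. Shift them all simultaneously and repeatedly, until one of them first becomes special. This must happen, because $\delta$ increases. Say that the anchor $a_C$ becomes the special vertex $b_C$ after $d_C$ shifts.

Cut a closed walk at $a_C$ into segments at its anchors. Lemma 11 can be applied $j$ times to each segment, for any $j\le d_C$. The terms $\chi$ cancel around the closed walk. So we obtain a closed walk *of the same weight* at the $j$-th shift of $a_C$.

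Now suppose that $b_C=b_{C'}$ and $d_C\le d_{C'}$. By injectivity, $a_C$ is the $(d_{C'}-d_C)$-th shift of $a_{C'}$. Every weight of a closed walk at $a_{C'}$ thus also occurs at $a_C$, so the period of $C$ divides the period of $C'$.

The periods of the components with a given $b_C$ therefore form a divisibility chain. Their least common multiple is the largest of them, which is at most $m$. There are at most $s$ chains, which contribute another factor of at most $m^s$. ∎

This proves Theorem 10.

### 5.2 Lower bounds

**Theorem 13.** *Reachability is NEXPTIME-hard with two clocks, and coverability is NEXPTIME-hard with three. Both are NEXPTIME-hard with constants in $\{0,1\}$ if the number of clocks is part of the input. Only resets are needed.*

We start from a synchronisation problem on succinct graphs.

**Lemma 14.** *The following problem is NEXPTIME-hard. The input is a circuit for the edge relation of a graph on $\{0,1\}^w$, and a number $n\le w$. The question is whether there is a $t$ such that every vertex $i0^{w-n}$, for $i\in\{0,1\}^n$, has a walk of length exactly $t$ to $1^w$.*

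*Proof.* We reduce from succinct 3SAT [15]. Here a circuit maps $i\in\{0,1\}^n$ to the $i$-th clause of a formula whose variables are numbered $1,\dots,2^n$. Let $p_j$ be the $j$-th prime, which has $O(n)$ bits.

A deterministic polynomial-space machine computes from $i$ the three pairs $(p_j,\sigma)$ that describe the variables and signs of clause $i$. Using a step counter, make it run for exactly $L$ steps, where $L$ does not depend on $i$.

The graph contains the configurations and steps of this machine, with $i0^{w-n}$ encoding the initial configuration on input $i$. It also has the following edges:

- from a final configuration to $(p,\sigma,0)$, for each of its three pairs $(p,\sigma)$;
- from $(p,\sigma,c)$ to $(p,\sigma,(c+1)\bmod p)$;
- from $(p,\sigma,c)$ to the sink $1^w$, if $\sigma$ is positive and $c=0$, or if $\sigma$ is negative and $c\neq0$.

A circuit for these edges can be built in polynomial time. Let a number $u\in\mathbb N$ make variable $j$ true iff $p_j$ divides $u$. Every assignment arises in this way. Walks from $i0^{w-n}$ to the sink have length at least $L+2$, and one of length $L+2+u$ exists iff $u$ satisfies clause $i$. ∎

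*Proof of Theorem 13.* We first describe a nondeterministic program with finite control and polynomially many memory bits, all initially 0. An *instruction* $(j,a,b)$ is enabled if bit $j$ equals $a$, and sets that bit to $b$. The program may also fork into two copies with the same memory.

For $j=1,\dots,n$ the program forks, and the two copies execute $(j,0,0)$ and $(j,0,1)$ respectively. This creates $2^n$ processes, one for each source vertex in Lemma 14.

Each process then performs any number of *rounds*. In a round it guesses a vertex, evaluates the edge circuit gate by gate, blocks if the circuit rejects, and copies the guess to its current vertex. Reading or overwriting a bit takes one instruction, so all completed rounds can be given the same number of instructions. Between rounds, a process may check with $w$ instructions that its vertex is $1^w$, and halt.

The instance is positive iff all $2^n$ processes can halt after the same number of instructions. We implement the program so that all instructions take the same time, while forks and halting take none. Halting resets all clocks and produces a nonterminal $T$ without rules. The target is $2^n\cdot T$. In each implementation a clock $u$ is zero between instructions, and forks and halting are guarded by $u=0$.

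*Many clocks, constants 0 and 1.* Use a clock $x_j$ for each bit. Between instructions, $x_j=0$ if bit $j$ is 0, and $x_j\ge1$ otherwise. An instruction waits for $u=1$ and resets $u$. A chain of rules guarded by $u=0$ then visits all the bits. It reads the old value from the guard $x_j=1$ or $x_j>1$, checks the enabling condition, and resets $x_j$ iff the new value is 0.

*Three clocks.* View the $W$ memory bits as a number $c<B=2^W$, with bit positions $0,\dots,W-1$. The clock $u$ is reset when $u=B$, which divides time into *frames*. At the start of a frame, $x=c$. We use three operations.

- **Add** an integer $e$, where $0\le c+e<B$. Reset $x$ when $x=B-e$. This happens $B-e-c$ time units into the frame, so $x=c+e$ at its end. A third clock $y$ can be updated in the same frame, by allowing the two resets in either order.
- **Copy** $x$ to $y$. Reset both clocks when $x=B$.
- **Test** that bit $j$ of the number in a clock equals $a$, destroying that number. Spend one frame on each $i=W-1,\dots,0$. At its start, compare the clock with $2^i$, which reveals bit $i$. During the frame, subtract $2^i$ if this bit is set, and add 0 otherwise. Block if bit $j$ differs from $a$.

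An instruction $(j,a,b)$ copies $x$ to $y$, tests $y$ while adding 0 to $x$ in each frame, and finally adds $(b-a)2^j$ to $x$. It takes exactly $W+2$ frames.

In these two implementations there are never more than $2^n$ processes, so covering and reaching the target coincide.

*Two clocks, reachability.* Drop $y$. At the start of an instruction, spawn a child that runs the test on its own copy of $x$ and vanishes if the test succeeds. The parent adds 0 for $W$ frames and then adds $(b-a)2^j$.

If the instruction is enabled, the child can vanish before the instruction ends. Otherwise, consider the first disabled instruction on a branch. The memory is still represented correctly at that point, so the child can neither vanish nor become $T$. The target is then unreachable. ∎

Together with Theorems 5(a) and 10, this proves parts 2 and 3 of Theorem 1.

## 6 TBPP with Unary Constants

In this section $k\ge1$ is fixed and constants are unary, so $m$ is polynomial.

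**Theorem 15.** *Under these assumptions, simple reachability is PTIME-complete, and both problems with unary targets are NP-complete. With binary targets, coverability is NP-complete and reachability is PSPACE-complete.*

The PTIME and NP lower bounds already hold without time [5, 9]. Simple reachability asks for a single path $\leadsto$. By (1), this is a search in $\Gamma$ followed by a search in $Q\times\{0,\dots,m\}$. Theorem 5(a) gives NP for unary targets. Theorem 5(b) gives PSPACE for binary targets, since $\pi\le m^m$. Lemmas 16 and 17 below supply the two remaining bounds.

We need two known results. A BPP is a TBPP without clocks, and here we allow right-hand sides of any size.

- **Esparza [9].** A vector of rule counts is realised by a BPP run from $S$ iff two conditions hold. First, $S$ plus its total effect is nonnegative. Second, the left-hand side of every used rule is reachable from $S$ in the graph that joins left-hand sides to right-hand nonterminals of used rules. Consequently, BPP reachability with binary targets is in NP.
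- **Eisenbrand and Shmonin [8].** Let $V\subseteq\mathbb Z^d$ have entries of absolute value at most $N$. Every nonnegative integer combination of $V$ is such a combination of at most $2d\log_2(4dN)$ vectors of $V$.

They combine in a standard way:

> **(S)** Suppose a BPP with $d$ nonterminals and right-hand sides of size at most $N$ reaches $\beta$. Then it does so using at most $d+2d\log_2(4dN)$ distinct rules.

Indeed, set aside one use of each of at most $d$ rules that witness Esparza's second condition. Apply the second result to the effect of the remaining uses. The new counts have the same total effect and still satisfy both conditions.

**Lemma 16.** *Coverability is in NP.*

*Proof.* The TBPP is lossy, so every symbol has a rule $q\to\emptyset$. Call $q$ *recurrent* if it lies in a cyclic component. In that case, fix a closed walk at $q$ of weight $\ell_q\in[1,2m]$. Then
$$(q,n)\Rightarrow\gamma\quad\text{implies}\quad(q,n+\ell_q)\Rightarrow\gamma. \tag{4}$$

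Let $\Pi=(2m)!$. For a set $\Xi\subseteq\mathbb Z_\Pi$ we define a BPP $\mathcal B_\Xi$. It has a start nonterminal, the outputs $T\in\mathcal X$, and three further kinds of nonterminals:

- *low* ones $(q,n)$, for $n\le m$;
- *high* ones $\langle q,\xi\rangle$, for $\xi\in\Xi$;
- *waiting* ones $[q,j]$, for recurrent $q$ and $j\in\mathbb Z_{\ell_q}$.

Low nonterminals have the rules of the tick grammar, including $(q,0)\to T$ when $q\triangleright T$. High ones have its instant and tick rules, with levels read modulo $\Pi$, provided all residues involved lie in $\Xi$. The start nonterminal rewrites to any low or high nonterminal whose symbol is initial. Finally, there are rules
$$\langle q,\xi\rangle\to[q,j],\qquad[q,j]\to\langle q,\xi\rangle,\qquad[q,j]\to(q,n),$$
whenever $\xi$, respectively $n$, is congruent to $j$ modulo $\ell_q$.

*Soundness.* Let $\gamma$ be a multiset of outputs. Induction on derivations of $\mathcal B_\Xi$ shows the following, using (4) for the rules that leave $[q,j]$.

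- If $(q,n)$ derives $\gamma$, then $(q,n)\Rightarrow\gamma$.
- If $\langle q,\xi\rangle$ derives $\gamma$, then $(q,n)\Rightarrow\gamma$ for all large $n\equiv\xi\pmod\Pi$.
- If $[q,j]$ derives $\gamma$, then $(q,n)\Rightarrow\gamma$ for all large $n\equiv j\pmod{\ell_q}$.

So if some $\mathcal B_\Xi$ reaches $\beta$, the instance is positive.

*Completeness with a small $\Xi$.* Take a derivation of $\beta$ in which unproductive nodes vanish at once. If its root has level at most $m$, then $\Xi=\emptyset$ works. Otherwise, every branch to an output passes through the levels $m,\dots,0$. It therefore visits a recurrent symbol at a level at most $m$. Call the first such node a *border node*.

Read the descendants of border nodes as low, and the other nodes as high. At each border node insert $\langle q,\xi\rangle\to[q,j]\to(q,n)$. At each other productive recurrent high node insert $\langle q,\xi\rangle\to[q,j]\to\langle q,\xi\rangle$. The result is a derivation of $\mathcal B_{\mathbb Z_\Pi}$.

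Cut this derivation into *pieces* at the waiting nonterminals. A piece ends in at most $N$ waiting or output nonterminals, because each of them is productive. Along a productive branch of a piece, all high nodes except the first and the last are non-recurrent. Such a branch thus has at most $m+1$ ticks between high nodes. So a piece uses at most $m+2$ residues.

Regard the pieces as rules of a BPP over the start, waiting and output nonterminals. It has at most $1+2m^2+|\mathcal X|$ nonterminals. By (S), polynomially many distinct pieces suffice to derive $\beta$. Their residues form a set $\Xi$ of polynomial size such that $\mathcal B_\Xi$ reaches $\beta$.

Each residue has $O(m\log m)$ bits. The algorithm guesses $\Xi$, builds $\mathcal B_\Xi$, and checks reachability in NP. ∎

**Lemma 17.** *Reachability is PSPACE-hard with one clock and constants in $\{0,1\}$.*

*Proof.* It suffices to build a tick grammar, because one clock can implement it. Guard instant rules by $x=0$. Guard tick rules by $x=1$ and let them reset $x$. Replace $q\triangleright T$ by $q\xrightarrow{x=0}T$, where $T$ has no rules.

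We use a single output $T$ and, until the last step, no rule $q\to\emptyset$. A symbol *defines* the set of levels from which it has a derivation. A cycle of $p$ tick rules defines any chosen union of residue classes modulo $p$, and always outputs one $T$.

Suppose $a,b$ define $A,B$. The rules $q\to a$ and $q\to b$ define $A\cup B$, and the rule $q\to a+b$ defines $A\cap B$. The rules $q\to b$, $q\to a+q'$ and $q'\xrightarrow{\checkmark}q$ define
$$A\,\mathsf U\,B=\{n:\text{some }n'\le n\text{ has }n'\in B\text{ and }n'+1,\dots,n\in A\}.$$

Consider a quantified Boolean formula $\mathsf Q_l\zeta_l\cdots\mathsf Q_1\zeta_1\,\psi$, with $l\ge1$ and $\psi$ in negation normal form. Let $P_i$ be the product of the first $i$ primes, with $P_0=1$. An *$i$-block* is an interval $[cP_i,(c+1)P_i)$ of levels, for $c\in\mathbb N$. Let $D_i$ and $E_i$ be the sets of first and last levels of $i$-blocks. These sets and their complements $\overline{D_i},\overline{E_i}$ are defined by unions and intersections of conditions modulo the first $i$ primes.

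Let a level make $\zeta_i$ true iff it lies in the first $(i-1)$-block of its $i$-block. Both truth values occur within each $i$-block, while $\zeta_{i+1},\dots,\zeta_l$ are constant on it. The levels making $\zeta_i$ true and false are, respectively,
$$\overline{D_{i-1}}\ \mathsf U\ D_i\qquad\text{and}\qquad\overline{D_{i-1}}\ \mathsf U\ (D_{i-1}\cap\overline{D_i}).$$
So we can define the set $F_0$ of levels that satisfy $\psi$. With $G_i=\overline{E_{i-1}}\cup F_{i-1}$, put
$$F_i=\begin{cases}\overline{D_i}\ \mathsf U\ (E_{i-1}\cap F_{i-1})&\text{if }\mathsf Q_i=\exists,\\ G_i\ \mathsf U\ (G_i\cap D_i)&\text{if }\mathsf Q_i=\forall.\end{cases}$$

Let $n\in E_i$. Then $n\in F_i$ iff some, respectively every, level of $E_{i-1}$ in the $i$-block of $n$ lies in $F_{i-1}$. By induction, $n\in F_i$ iff the assignment of $n$ satisfies $\mathsf Q_i\zeta_i\cdots\mathsf Q_1\zeta_1\,\psi$. Hence $E_l\cap F_l$ contains $P_l-1$ if the formula is true, and is empty otherwise. Let $f$ be the symbol defining this set. Sharing subexpressions, it is built with a polynomial number $g$ of operations.

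At levels below $P_l$, each operation multiplies the maximal number of outputs by at most $P_l$. A derivation from $(f,P_l-1)$ therefore has at most $N=P_l^{\,g}$ outputs, and $N$ has polynomially many bits.

Add a padding symbol $o$ with rules $o\xrightarrow{\checkmark}o$, $o\to o+o$, $o\to\emptyset$ and $o\triangleright T$. Let the initial symbol rewrite to $f+o$. Then $N\cdot T$ is reachable iff the formula is true. ∎

## 7 Conclusion

Table 1 gives the resulting classification, including answers to both questions left open in [5]. The same bounds hold if the initial configuration is also a multiset of nonterminals given in binary, since doubling rules can generate it in zero time.

| Clocks | Simple reachability | Coverability, unary target | Reachability, unary target | Coverability, binary target | Reachability, binary target |
|---|---|---|---|---|---|
| fixed $k\ge1$, unary constants | PTIME | NP | NP | NP | PSPACE |
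| 1 | PTIME | NP† | NP† | PSPACE | PSPACE |
| 2 | EXPTIME† | PSPACE† | EXPTIME† | PSPACE | NEXPTIME |
| fixed $k\ge3$, or unbounded | EXPTIME† | PSPACE† | EXPTIME† | NEXPTIME | NEXPTIME |

**Table 1.** Every entry is a completeness result. Those marked † are from [5]. Constants are binary except in the first row. Simple coverability is omitted, as it amounts to reachability in timed automata [5].

## A Missing proofs for Sections 2 and 3

*Proof of Lemma 2.* Use $k$ new clocks. For each old clock $x$, store in the nonterminal a new clock $u_x$ and an offset $c_x\in K$, and maintain $x=u_x+c_x$. Since $k$ is fixed, there are polynomially many such records.

A comparison of $x$ with $c$ becomes a comparison of $u_x$ with $c-c_x$. If that number is negative, the comparison has a constant truth value. The assignment $x:=y$ copies the record of $y$. The assignment $x:=c$ resets a new clock that is not used by the other $k-1$ records, and stores it with offset $c$.

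Replace each target nonterminal $T$ by a fresh $T'$ without rules. From every copy of $T$, add a rule to $T'$ that checks that all old clocks are zero and resets all new ones. A process $T'$ has zero clocks at the end iff this rule was applied at the final instant. So both decision problems are preserved. ∎

*Proof of Lemma 3.* For the direction from right to left, use induction on the derivation in the tick grammar, for all valuations $(\mu,z)\in\rho$ at once.

A delay between regions is matched by a concrete delay $d$ with $z+d\le1$. The remaining time $n+1-z-d$ is then nonnegative. A TBPP rule is matched by itself. A tick replaces $(n,z)=(n,1)$ by $(n-1,0)$, which preserves $n+1-z$. An output occurs only when $\mu=\vec0$, $n=0$ and $z=1$, that is, at a triple $(X,\vec0,0)$.

For the converse, use induction on the timed derivation, for all representations $r=n+1-z$ of the remaining time at once.

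At an output, $r=0$ forces $n=0$ and $z=1$. A TBPP rule is matched by its region version. Split a delay at the moments when $z=1$. If a positive part of the delay remains at such a moment, then the remaining time equals the current level and is positive. So the level is at least 1, and a tick can be inserted. The portions between ticks are delays between regions. ∎
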